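\documentclass[a4paper,envcountsect,envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,wide=0pt,topsep=3pt,itemsep=3pt}
\numberwithin{equation}{section}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\spnewtheorem{nota}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{assume}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{constr}[theorem]{Construction}{\bfseries}{\rmfamily}

\newcommand{\Cat}{\mathscr{C}}
\newcommand{\Cffg}{\Cat_{\mathsf{ffg}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}{\mathop{\mathsf{Alg}}}
\newcommand{\Elg}{\mathop{\mbox{\textsf{ffg-Elgot}}}}
\newcommand{\Coffg}{\mathop{\mathsf{Coalg}_{\mathsf{ffg}}}}
\newcommand{\inl}{\mathsf{inl}}
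\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathit{id}}
\newcommand{\aft}{\bullet}
\newcommand{\comb}{\mathbin{\square}}

\title{A Short Proof that Algebras with Effectful Iteration are Monadic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Algebras with Effectful Iteration are Monadic}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An ffg-Elgot algebra is an algebra for an endofunctor $F$ on a variety in which every finite system of recursive equations with side effects has a chosen solution, subject to two axioms. Ad\'amek, Milius and Urbat proved that these algebras are monadic over the variety whenever $F$ preserves sifted colimits. Their argument passes through a coalgebraic description of free algebras. We give a short proof that needs no such description: the solution operator is itself an algebra structure for a functor preserving sifted colimits, and the axioms behave like ordinary equations. The same proof yields monadicity over sets, which they left open. Separately, we give a direct proof of their description of initial and free algebras as locally ffg fixed points.
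\end{abstract}

\section{Introduction}

State-based systems with side effects can be modelled as coalgebras for a functor $F$ on the variety $\Cat$ of algebras for a finitary monad $T$. Determinizing a finite system produces a coalgebra carried by a free finitely generated (\emph{ffg}) object of $\Cat$~\cite{sbbr}. The colimit of all such coalgebras is the \emph{locally ffg fixed point} $\varphi F$. In order to characterize it as an algebra, Ad\'amek, Milius and Urbat~\cite{amu18,amu} introduced \emph{ffg-Elgot algebras}. These are $F$-algebras $A$ with a coherent choice of a solution $e^\dagger\colon X\to A$ for every recursive equation $e\colon X\to FX+A$ with $X$ ffg. Their main result states that, if $F$ preserves sifted colimits, the category of ffg-Elgot algebras is monadic over $\Cat$.

The proof in~\cite{amu} has five stages. First, $\varphi F$ is shown to be the initial ffg-Elgot algebra. Second, solution operators for $F$ are put in bijection with those for $F(-)+Y$, for ffg objects $Y$ and then for all free ones; this is the longest part, and it yields the free algebras on such $Y$. Third, a solution operator is constructed on sifted colimits. Fourth, free algebras on arbitrary objects are obtained as such colimits. Finally, a solution operator is constructed on split coequalizers, so that Beck's theorem applies.

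In the present paper we prove the same theorem, under the same hypotheses, without constructing any solution operator by hand. The observation is that an $F$-algebra structure on $A$, together with an arbitrary assignment $e\mapsto e^\dagger$, is just a morphism
\[
  FA+\coprod_{X\text{ ffg}}\ \coprod_{e\colon X\to FX+A} X\;\longrightarrow\; A .
\]
The left-hand side is a functor $G$ of $A$, and $G$ preserves sifted colimits. So free $G$-algebras, as well as products, images and sifted colimits of $G$-algebras, come from general theory. What remains is to see that homomorphisms carry instances of the axioms to instances of the axioms, which is a five-line calculation. The free ffg-Elgot algebra is then a quotient of the free $G$-algebra, exactly as for an equational class (Theorem~\ref{thm:mon}). The argument also shows that ffg-Elgot algebras are monadic over sets, which answers the question at the end of~\cite{amu}.

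The coalgebraic description of free algebras is of interest in its own right, so we also prove it (Theorem~\ref{thm:free}). Here we verify the universal property of $\varphi(F(-)+Y)$ directly, which avoids the second stage above.

\paragraph{Related Work and History.}
The axiomatic study of solution operators goes back to Elgot~\cite{elgot} and to Bloom and \'Esik~\cite{be}. Elgot algebras are due to Ad\'amek, Milius and Velebil~\cite{amv}, who identified them with the Eilenberg-Moore algebras of the rational monad. The coalgebra $\varphi F$ was studied by Urbat~\cite{urbat} and Milius~\cite{milius}. The closest work is~\cite{amu}, whose arXiv version is the basis of our comparisons; we know of no other proof of its main result.

The tools we use are classical. Encoding operations by a coproduct of copowers is the idea behind the presentations of monads of Kelly and Power~\cite{kp}; see also the equational systems of Fiore and Hur~\cite{fh}. Kurz and Rosick\'y~\cite{kr} showed that the functors on a variety that preserve sifted colimits are those presented by operations and equations. The construction of free algebras as quotients is Birkhoff's~\cite{birkhoff}. Our contribution is to see that ffg-Elgot algebras fit this pattern. Lemma~\ref{lem:full} contains an observation of~\cite{amv,amu}, Lemma~\ref{lem:fix} is due to Urbat~\cite{urbat}, and Section~\ref{sec:free} adapts the initiality proof of~\cite{amu} by carrying a parameter object through it. We prove all of these in full and assume no result about Elgot algebras or $\varphi F$.

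\paragraph{Outline of the Paper.}
Section~\ref{sec:prelim} lists the textbook facts we need, and Section~\ref{sec:recap} recalls the definitions. The proof of the main theorem is Section~\ref{sec:mon}. Readers interested only in monadicity can stop there. Section~\ref{sec:free} describes the initial and free algebras and is independent of Section~\ref{sec:mon}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Varieties and Sifted Colimits}

Let $\Cat$ be a finitary $S$-sorted variety, that is, the category of Eilenberg-Moore algebras for a finitary monad on $\Set^S$. Its forgetful functor is denoted by $V\colon\Cat\to\Set^S$. An object is \emph{ffg} if it is free on an $S$-sorted set with finitely many elements in total. These objects form a full subcategory $\Cffg$ closed under finite coproducts.

A small category is \emph{sifted} if colimits over it commute with finite products in $\Set$. Filtered categories and categories with finite coproducts are sifted, and coequalizers of reflexive pairs are sifted colimits. Sifted categories are connected, so every functor $B+(-)$ preserves sifted colimits. We use the following facts~\cite{arv}.
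\begin{enumerate}[label=(V\arabic*)]
\item $\Cat$ is complete and cocomplete. The functor $V$ has a left adjoint and creates limits and sifted colimits.
\item For every ffg object $X$, the functor $\Cat(X,-)$ preserves sifted colimits.
\item Every object $A$ is the colimit of its canonical diagram $\Cffg/A\to\Cat$, which is sifted. In particular, the morphisms from ffg objects to $A$ are jointly epic.
\end{enumerate}

\begin{rem}\label{rem:fact}
Let $K\colon\Cat\to\Cat$ preserve sifted colimits, let $p_i\colon A_i\to A$ be a sifted colimit cocone, and let $X$ be ffg. By (V2), the set $\Cat(X,KA)$ is the colimit of the sets $\Cat(X,KA_i)$. This means two things.
\begin{enumerate}
\item Every $u\colon X\to KA$ has the form $Kp_i\cdot w$ for some $i$ and $w\colon X\to KA_i$.
\item A function of the pair $(i,w)$ depends only on $u$, provided that it takes the same value on $(i,w)$ and $(j,Kk\cdot w)$ for every connecting morphism $k\colon A_i\to A_j$.
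\end{enumerate}
\end{rem}

\subsection{Algebras for a Functor and Monadicity}

Let $G\colon\Cat\to\Cat$ preserve sifted colimits, and let $\Alg G$ be the category of $G$-algebras. A surjection in $\Cat$ is the coequalizer of its kernel pair, which is reflexive. Hence $G$ preserves surjections. The following facts are standard.
\begin{enumerate}[label=(A\arabic*)]
\item The forgetful functor $\Alg G\to\Cat$ creates limits and sifted colimits. It has a left adjoint, since $G$ preserves colimits of $\omega$-chains~\cite{adamek}.
\item Every homomorphism of $G$-algebras is a surjective homomorphism followed by an injective one. If $q\colon L\to R$ is a surjective homomorphism, then every homomorphism $p\colon L\to A$ with $\ker q\subseteq\ker p$ factorizes through $q$ by a unique homomorphism. (Both statements lift from $\Cat$ because $G$ preserves surjections.)
\end{enumerate}
We use Beck's theorem in its `crude' form.

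\begin{theorem}[{\cite[Section~3.5]{bw}}]\label{thm:beck}
Let $\mathscr B$ be a category with coequalizers of reflexive pairs. A functor $\mathscr A\to\mathscr B$ that has a left adjoint and creates coequalizers of reflexive pairs is monadic.
\end{theorem}

\section{Recap: FFG-Elgot Algebras}\label{sec:recap}

\begin{assume}
As in~\cite{amu}, we fix an endofunctor $F$ on the variety $\Cat$ that preserves sifted colimits.
\end{assume}

An \emph{ffg-equation} with parameters in an object $A$ is a morphism $e\colon X\to FX+A$ with $X$ ffg. It is a coalgebra for $F(-)+A$, and a \emph{homomorphism} of equations means a homomorphism of such coalgebras.

\begin{nota}
\begin{enumerate}
\item For $e\colon X\to FX+A$ and $h\colon A\to B$ put
\[
  h\aft e=(FX+h)\cdot e\colon X\to FX+B .
\]
\item For $e\colon X\to FX+W$ and $f\colon W\to FW+A$, the equation $e\comb f\colon X+W\to F(X+W)+A$ has the components
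\begin{equation}\label{eq:comb}
\begin{aligned}
  (e\comb f)\cdot\inr&=(F\inr+A)\cdot f,\\
  (e\comb f)\cdot\inl&=[\inl\cdot F\inl,\ (F\inr+A)\cdot f]\cdot e .
\end{aligned}
\end{equation}
\end{enumerate}
\end{nota}
Directly from these formulas we have
\begin{equation}\label{eq:aft}
  k\aft(h\aft e)=(k\cdot h)\aft e
  \qquad\text{and}\qquad
  h\aft(e\comb f)=e\comb(h\aft f).
\end{equation}

\begin{defn}[{\cite{amu}}]\label{def:elgot}
An \emph{ffg-Elgot algebra} $(A,a,\dagger)$ consists of an algebra $a\colon FA\to A$ and a morphism $e^\dagger\colon X\to A$ for each ffg-equation $e\colon X\to FX+A$, such that the following hold for all ffg objects $X$, $W$ and $Z$.
\begin{enumerate}
\item \emph{Solution.} For every $e\colon X\to FX+A$,
\[ e^\dagger=[a\cdot Fe^\dagger,\id_A]\cdot e. \]
\item \emph{Weak Functoriality.} For every homomorphism $m$ from $e\colon X\to FX+Z$ to $f\colon W\to FW+Z$ and every $h\colon Z\to A$,
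\[ (h\aft e)^\dagger=(h\aft f)^\dagger\cdot m. \]
\item \emph{Compositionality.} For every $e\colon X\to FX+W$ and $f\colon W\to FW+A$,
\[ (f^\dagger\aft e)^\dagger=(e\comb f)^\dagger\cdot\inl. \]
\end{enumerate}
A morphism $(A,a,\dagger)\to(B,b,\ddagger)$ is a morphism $p\colon A\to B$ of $\Cat$ that \emph{preserves solutions}: $p\cdot e^\dagger=(p\aft e)^\ddagger$ for all ffg-equations $e$ with parameters in $A$. This gives a category $\Elg F$ with a forgetful functor $U\colon\Elg F\to\Cat$.
\end{defn}

We keep one ffg object from each isomorphism class, so that $\Cffg$ is small. Nothing is lost by this. Indeed, by Remark~\ref{rem:fact} every ffg-equation has the form $h\aft e$ where $e$ has an ffg object of parameters, so Weak Functoriality makes $\dagger$ invariant under isomorphisms of variable objects.

\section{Monadicity of FFG-Elgot Algebras}\label{sec:mon}

\subsection{Solution Operators as Algebra Structures}

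\begin{constr}\label{con:G}
Define $G\colon\Cat\to\Cat$ by
\[
  GA=FA+\coprod_{X\in\Cffg}\ \coprod_{e\colon X\to FX+A}X .
\]
For $p\colon A\to B$, the morphism $Gp$ is $Fp$ on the first summand, and it maps the summand indexed by $e$ identically to the one indexed by $p\aft e$.

Thus a $G$-algebra is a triple $(A,a,\dagger)$ as in Definition~\ref{def:elgot}, but with no axioms imposed. A homomorphism $p\colon(A,a,\dagger)\to(B,b,\ddagger)$ is a morphism with
\begin{equation}\label{eq:hom}
  p\cdot a=b\cdot Fp
  \qquad\text{and}\qquad
  p\cdot e^\dagger=(p\aft e)^\ddagger\quad\text{for all $e$.}
\end{equation}
\end{constr}

\begin{lemma}\label{lem:G}
The functor $G$ preserves sifted colimits.
\end{lemma}
\begin{proof}
It is the coproduct of $F$ and the composites
\[
  \Cat\xrightarrow{\ FX+(-)\ }\Cat\xrightarrow{\ \Cat(X,-)\ }\Set\xrightarrow{\ M\,\mapsto\,\coprod_M X\ }\Cat
  \qquad(X\in\Cffg).
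\]
The first two factors preserve sifted colimits, and the third is a left adjoint.\qed
\end{proof}

\begin{lemma}\label{lem:full}
$\Elg F$ is a full subcategory of $\Alg G$.
\end{lemma}
\begin{proof}
Let $p\colon(A,a,\dagger)\to(B,b,\ddagger)$ be a morphism of ffg-Elgot algebras. We have to show $p\cdot a=b\cdot Fp$. By (V3) it suffices to check this after precomposing with any $u\colon X\to FA$, where $X$ is ffg. By Remark~\ref{rem:fact} we have $u=Fh\cdot w$ for some $h\colon Z\to A$ and $w\colon X\to FZ$ with $Z$ ffg. Consider
\[
  e=(F\inr\cdot w)+h\colon X+Z\to F(X+Z)+A .
\]
The Solution axiom gives $e^\dagger\cdot\inr=h$, and hence $e^\dagger\cdot\inl=a\cdot Fh\cdot w=a\cdot u$. The equation $p\aft e$ has the same form with $p\cdot h$ in place of $h$, so $(p\aft e)^\ddagger\cdot\inl=b\cdot Fp\cdot u$. Since $p$ preserves solutions, $p\cdot a\cdot u=b\cdot Fp\cdot u$.\qed
\end{proof}

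\subsection{Closure Properties and the Main Theorem}

\begin{proposition}\label{prop:closed}
A $G$-algebra $A$ is an ffg-Elgot algebra in each of the following cases:
\begin{enumerate}
\item there is a jointly monic family of homomorphisms $p_i\colon A\to A_i$ into ffg-Elgot algebras;
\item there is a sifted colimit cocone $p_i\colon A_i\to A$ in $\Alg G$ in which all $A_i$ are ffg-Elgot algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
An \emph{instance} in $A$ of one of the three axioms is a choice of the data over which that axiom quantifies. It has two sides $l,r\colon X\to A$, and it \emph{holds} if $l=r$. Exactly one of the data involves $A$: this is $e$ in Solution, $h$ in Weak Functoriality, and $f$ in Compositionality. Given a homomorphism $p\colon A\to B$, we obtain an instance in $B$, the \emph{image} under $p$, by replacing this datum by $p\aft e$, $p\cdot h$ or $p\aft f$, respectively.

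The two sides of the image are $p\cdot l$ and $p\cdot r$. Indeed, \eqref{eq:aft} and~\eqref{eq:hom} give
\begin{align*}
  p\cdot e^\dagger&=(p\aft e)^\ddagger,\\
  p\cdot[a\cdot Fe^\dagger,\id_A]\cdot e&=[b\cdot F(p\cdot e^\dagger),p]\cdot e=[b\cdot F(p\aft e)^\ddagger,\id_B]\cdot(p\aft e),\\[4pt]
  p\cdot(h\aft e)^\dagger&=((p\cdot h)\aft e)^\ddagger,\quad\text{and likewise for $f$,}\\[4pt]
  p\cdot(f^\dagger\aft e)^\dagger&=((p\cdot f^\dagger)\aft e)^\ddagger=((p\aft f)^\ddagger\aft e)^\ddagger,\\
  p\cdot(e\comb f)^\dagger&=(p\aft(e\comb f))^\ddagger=(e\comb(p\aft f))^\ddagger .
\end{align*}
\begin{enumerate}
\item The images under the $p_i$ of an instance in $A$ all hold. So $p_i\cdot l=p_i\cdot r$ for all $i$, whence $l=r$.
\item By (A1) the cocone is a colimit in $\Cat$. The datum involving $A$ is a morphism from an ffg object to $FX+A$, $A$ or $FW+A$. By Remark~\ref{rem:fact}, every instance in $A$ is therefore the image of an instance in some $A_i$. That instance holds, and so its image does.\qed
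\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:mon}
The forgetful functor $U\colon\Elg F\to\Cat$ is monadic. So is $VU\colon\Elg F\to\Set^S$, and $\Elg F$ is a finitary $S$-sorted variety.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:G}, the facts (A1) and (A2) apply to $G$. By Lemma~\ref{lem:full}, morphisms of ffg-Elgot algebras are the same as homomorphisms of $G$-algebras.
\begin{enumerate}
\item $U$ has a left adjoint. Let $L$ be the free $G$-algebra on an object $Y$ of $\Cat$. The homomorphisms from $L$ into ffg-Elgot algebras have only a set of different kernels. Choose one homomorphism $p_i\colon L\to A_i$ for each of these kernels, and factorize $\langle p_i\rangle$ as
\[
  L\overset{q}{\twoheadrightarrow}R\rightarrowtail\textstyle\prod_iA_i .
\]
Then $R$ is an ffg-Elgot algebra by Proposition~\ref{prop:closed}(1). Every homomorphism $p$ from $L$ into an ffg-Elgot algebra has the same kernel as some $p_i$. Hence $\ker q\subseteq\ker p$, and $p$ factorizes uniquely through $q$. Thus $R$ is the free ffg-Elgot algebra on $Y$.
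\item $U$ creates sifted colimits. Indeed, $\Alg G\to\Cat$ creates them, and the full subcategory $\Elg F$ is closed under them by Proposition~\ref{prop:closed}(2).
\item By (V1), the composite $VU$ also has a left adjoint and creates sifted colimits. So both functors are monadic by Theorem~\ref{thm:beck}. The monad of $VU$ is finitary because $VU$ preserves filtered colimits.\qed
\end{enumerate}
\end{proof}

\section{Initial and Free FFG-Elgot Algebras}\label{sec:free}

Fix an object $Y$ of $\Cat$ and put $K=F(-)+Y$. This functor preserves sifted colimits. Let $\Coffg K$ be the category of $K$-coalgebras with ffg carrier, that is, of ffg-equations $c\colon C\to FC+Y$. It has finite coproducts and is therefore sifted. The colimit of all these coalgebras, which is formed in $\Cat$, is the locally ffg fixed point
\[
  P=\varphi(F(-)+Y).
\]
We write $\gamma\colon P\to KP$ for its structure and $c^\sharp\colon C\to P$ for the colimit injections.

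\subsection{The Algebra Structure}

\begin{lemma}[{\cite{urbat}}]\label{lem:fix}
The morphism $\gamma$ is invertible.
\end{lemma}
\begin{proof}
For $c$ in $\Coffg K$ and $w\colon X\to KC$ with $X$ ffg, form the coalgebra $c_w=K\inr\cdot[w,c]\colon X+C\to K(X+C)$. For every homomorphism $k\colon c\to d$ and every $n\colon X'\to X$ in $\Cffg$, substitution into this formula shows that
\[
  X+k\colon c_w\to d_{Kk\cdot w},\quad
  n+C\colon c_{w\cdot n}\to c_w,\quad
  \inr\colon c\to c_w,\quad
  [\id,\id]\colon c_c\to c
\]
are homomorphisms. Given $u\colon X\to KP$, write $u=Kc^\sharp\cdot w$ and put $\bar u=(c_w)^\sharp\cdot\inl$. By the first homomorphism and Remark~\ref{rem:fact}, $\bar u$ depends only on $u$. By the second, $\overline{u\cdot n}=\bar u\cdot n$. So (V3) yields $\tau\colon KP\to P$ with $\tau\cdot u=\bar u$ for all $u$. The last two homomorphisms give
\begin{align*}
  \gamma\cdot\tau\cdot u&=K(c_w)^\sharp\cdot c_w\cdot\inl=K((c_w)^\sharp\cdot\inr)\cdot w=Kc^\sharp\cdot w=u,\\
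  \tau\cdot\gamma\cdot c^\sharp&=\tau\cdot Kc^\sharp\cdot c=(c_c)^\sharp\cdot\inl=c^\sharp .
\end{align*}
The morphisms $u$ are jointly epic, and so are the $c^\sharp$. Hence $\tau=\gamma^{-1}$.\qed
\end{proof}

Write $\gamma^{-1}=[t,\eta]\colon FP+Y\to P$. Since $c^\sharp$ is a coalgebra homomorphism,
\begin{equation}\label{eq:sharp}
  c^\sharp=[t\cdot Fc^\sharp,\eta]\cdot c .
\end{equation}

\subsection{The Solution Operator}

\begin{lemma}\label{lem:comb}
Let $c\colon C\to FC+Y$ and $w\colon W\to FW+C$ be ffg-equations.
\begin{enumerate}
\item Let $k$ be a homomorphism from $c$ to $d\colon D\to FD+Y$, and let $v\colon X\to FX+D$ and $m\colon W\to X$ satisfy $(Fm+k)\cdot w=v\cdot m$. Then $m+k$ is a homomorphism from $w\comb c$ to $v\comb d$.
\item For every $e\colon X\to FX+W$ we have $(e\comb w)\comb c=(\inl\aft e)\comb(w\comb c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compare components using~\eqref{eq:comb}.
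\begin{enumerate}
\item Put $d'=(F\inr+Y)\cdot d$. Both $K(m+k)\cdot(w\comb c)$ and $(v\comb d)\cdot(m+k)$ have the component $d'\cdot k$ on $C$. On $W$ they are the two sides of
\[
  [\inl\cdot F\inl,d']\cdot(Fm+k)\cdot w=[\inl\cdot F\inl,d']\cdot v\cdot m .
\]
\item Let $j_X,j_W,j_C$ be the injections of $X+W+C$. Both sides have the components $c'=(Fj_C+Y)\cdot c$ on $C$, $w'=[\inl\cdot Fj_W,c']\cdot w$ on $W$, and $[\inl\cdot Fj_X,w']\cdot e$ on $X$.\qed
\end{enumerate}
\end{proof}

\begin{constr}\label{con:dagger}
By Remark~\ref{rem:fact}, every ffg-equation $e\colon X\to FX+P$ has the form $c^\sharp\aft w$ with $c$ in $\Coffg K$ and $w\colon X\to FX+C$. Put
\[
  e^\dagger=(w\comb c)^\sharp\cdot\inl .
\]
This depends only on $e$, by Remark~\ref{rem:fact} and Lemma~\ref{lem:comb}(1) with $m=\id$. It is the operator of~\cite{amu}, where $e$ is first regarded as an equation for $K$: that detour produces the same coalgebra $w\comb c$.
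\end{constr}

\begin{proposition}\label{prop:P}
The triple $(P,t,\dagger)$ is an ffg-Elgot algebra for $F$.
\end{proposition}
\begin{proof}
\emph{Solution.} Let $e=c^\sharp\aft w$. By~\eqref{eq:comb}, $\inr$ is a homomorphism from $c$ to $w\comb c$, so $(w\comb c)^\sharp=[e^\dagger,c^\sharp]$. Applying~\eqref{eq:sharp} first to $w\comb c$ and then to $c$, we get
\begin{align*}
  e^\dagger&=[t\cdot F[e^\dagger,c^\sharp],\eta]\cdot(w\comb c)\cdot\inl
   =\bigl[t\cdot Fe^\dagger,\ [t\cdot Fc^\sharp,\eta]\cdot c\bigr]\cdot w\\
  &=[t\cdot Fe^\dagger,c^\sharp]\cdot w=[t\cdot Fe^\dagger,\id_P]\cdot e .
\end{align*}

\noindent\emph{Weak Functoriality.} Given $m\colon e\to f$ and $h\colon Z\to P$, write $h=c^\sharp\cdot v$. Then $m$ is also a homomorphism from $v\aft e$ to $v\aft f$, and Lemma~\ref{lem:comb}(1) with $k=\id$ gives
\[
  (h\aft e)^\dagger=((v\aft e)\comb c)^\sharp\cdot\inl
  =((v\aft f)\comb c)^\sharp\cdot(m+C)\cdot\inl=(h\aft f)^\dagger\cdot m .
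\]

\noindent\emph{Compositionality.} Given $e\colon X\to FX+W$ and $f=c^\sharp\aft w$, by~\eqref{eq:aft} we have $f^\dagger\aft e=(w\comb c)^\sharp\aft(\inl\aft e)$ and $e\comb f=c^\sharp\aft(e\comb w)$. So Lemma~\ref{lem:comb}(2) gives
\[
  (f^\dagger\aft e)^\dagger=((\inl\aft e)\comb(w\comb c))^\sharp\cdot j_X
  =((e\comb w)\comb c)^\sharp\cdot j_X=(e\comb f)^\dagger\cdot\inl .
\]
Thus all three axioms hold.\qed
\end{proof}

\subsection{The Universal Property}

\begin{theorem}\label{thm:free}
If $Y$ is a free object of $\Cat$, on any set of generators, then $(P,t,\dagger)$ with $\eta\colon Y\to P$ is the free ffg-Elgot algebra on $Y$. In particular, taking $Y=0$, the algebra $\varphi F$ is the initial ffg-Elgot algebra.
\end{theorem}
\begin{proof}
Let $(A,a,\ddagger)$ be an ffg-Elgot algebra and let $h\colon Y\to A$.
\begin{enumerate}
\item The morphisms $(h\aft c)^\ddagger\colon C\to A$ form a cocone on $\Coffg K$. To see this, write $Y$ as the filtered colimit $y_i\colon Y_i\to Y$ of the free objects on finite sets of its generators. Given a homomorphism $m\colon c\to d$, we have $c=y_i\aft c_0$ and $d=y_i\aft d_0$ for some $i$. The morphisms $(Fm+Y_i)\cdot c_0$ and $d_0\cdot m$ are merged by $FD+y_i$. Since $\Cat(C,FD+(-))$ preserves filtered colimits, they are equal after increasing $i$. Now Weak Functoriality, applied to $m\colon c_0\to d_0$ and $h\cdot y_i$, gives $(h\aft c)^\ddagger=(h\aft d)^\ddagger\cdot m$. Hence there is a unique $p\colon P\to A$ with
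\begin{equation}\label{eq:p}
  p\cdot c^\sharp=(h\aft c)^\ddagger\qquad\text{for all $c$.}
\end{equation}

\item $p$ preserves solutions. For $e=c^\sharp\aft w$, we use \eqref{eq:p}, \eqref{eq:aft} and Compositionality:
\begin{align*}
  p\cdot e^\dagger&=(h\aft(w\comb c))^\ddagger\cdot\inl=(w\comb(h\aft c))^\ddagger\cdot\inl\\
  &=((h\aft c)^\ddagger\aft w)^\ddagger=((p\cdot c^\sharp)\aft w)^\ddagger=(p\aft e)^\ddagger .
\end{align*}

\item $p\cdot\eta=h$. For $k\colon Z\to Y$ with $Z$ ffg, put $\hat k=\inr\cdot k\colon Z\to FZ+Y$. Then $\hat k^\sharp=\eta\cdot k$ by~\eqref{eq:sharp}, and $(h\aft\hat k)^\ddagger=h\cdot k$ by the Solution axiom. So $p\cdot\eta\cdot k=h\cdot k$ by~\eqref{eq:p}, and (V3) applies.

\item $p$ is unique. Given $c$ in $\Coffg K$, write $c=k\aft c_0$ with $k\colon Z\to Y$ and $Z$ ffg. Then $\eta\aft c=\hat k^\sharp\aft c_0$. By~\eqref{eq:comb} we have $(c_0\comb\hat k)\cdot\inl=(F\inl+Y)\cdot c$, so $\inl$ is a homomorphism from $c$ to $c_0\comb\hat k$. Therefore
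\[
  (\eta\aft c)^\dagger=(c_0\comb\hat k)^\sharp\cdot\inl=c^\sharp .
\]
If $p'$ preserves solutions and $p'\cdot\eta=h$, it follows that $p'\cdot c^\sharp=(h\aft c)^\ddagger$ for all $c$. Thus $p'=p$.\qed
\end{enumerate}
\end{proof}

\section{Conclusions and Further Work}

We have exhibited ffg-Elgot algebras as a full subcategory of the algebras for a functor preserving sifted colimits, closed under products, subalgebras and sifted colimits. Monadicity over the base variety and over sets both follow from this, with no reference to $\varphi F$. The proof uses little about the three axioms: only that homomorphisms carry instances to instances, and that every instance in a sifted colimit comes from one of its stages. It therefore applies to any further axioms with these two properties.

It remains open whether $\varphi(F(-)+Y)$ is the free ffg-Elgot algebra on $Y$ for every object $Y$, as asked in~\cite{amu}. Proposition~\ref{prop:P} holds for all $Y$, and freeness of $Y$ enters the proof of Theorem~\ref{thm:free} only in step~(1). The question is thus whether the morphisms $(h\aft c)^\ddagger$ always form a cocone.

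\begin{thebibliography}{99}

\bibitem{adamek}
Ad\'amek, J.: Free algebras and automata realizations in the language of categories. Comment.~Math.~Univ.~Carolin. 15, 589--602 (1974)

\bibitem{amu18}
Ad\'amek, J., Milius, S., Urbat, H.: On algebras with effectful iteration. In: Proc.~CMCS'18. Lecture Notes Comput.~Sci., vol.~11202, pp.~144--166. Springer (2018)

\bibitem{amu}
Ad\'amek, J., Milius, S., Urbat, H.: On the behaviour of coalgebras with side effects and algebras with effectful iteration. J.~Logic Comput. 31(6), 1429--1481 (2021); arXiv:1911.06346

\bibitem{amv}
Ad\'amek, J., Milius, S., Velebil, J.: Elgot algebras. Log.~Methods Comput.~Sci. 2(5:4) (2006)

\bibitem{arv}
Ad\'amek, J., Rosick\'y, J., Vitale, E.: Algebraic Theories. Cambridge University Press (2011)

\bibitem{bw}
Barr, M., Wells, C.: Toposes, Triples and Theories. Springer (1985)

\bibitem{birkhoff}
Birkhoff, G.: On the structure of abstract algebras. Proc.~Cambridge Philos.~Soc. 31, 433--454 (1935)

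\bibitem{be}
Bloom, S.L., \'Esik, Z.: Iteration Theories. Springer (1993)

\bibitem{elgot}
Elgot, C.C.: Monadic computation and iterative algebraic theories. In: Logic Colloquium~'73, pp.~175--230. North-Holland (1975)

\bibitem{fh}
Fiore, M., Hur, C.-K.: On the construction of free algebras for equational systems. Theoret.~Comput.~Sci. 410, 1704--1729 (2009)

\bibitem{kp}
Kelly, G.M., Power, A.J.: Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads. J.~Pure Appl.~Algebra 89, 163--179 (1993)

\bibitem{kr}
Kurz, A., Rosick\'y, J.: Strongly complete logics for coalgebras. Log.~Methods Comput.~Sci. 8(3) (2012); arXiv:1207.2732

\bibitem{milius}
Milius, S.: Proper functors and fixed points for finite behaviour. Log.~Methods Comput.~Sci. 14(3:22) (2018)

\bibitem{sbbr}
Silva, A., Bonchi, F., Bonsangue, M.M., Rutten, J.J.M.M.: Generalizing determinization from automata to coalgebras. Log.~Methods Comput.~Sci. 9(1:9) (2013)

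\bibitem{urbat}
Urbat, H.: Finite behaviours and finitary corecursion. In: Proc.~CALCO'17. LIPIcs, vol.~72, article~24. Schloss Dagstuhl (2017)

\end{thebibliography}

\end{document}
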